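\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Threshold Decay Law of the Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the law of classical escape from a local minimum of a
mirror-symmetric 2d potential just above the saddle energy $E_S$.
The decay curve is a polygon governed by a reflection amplitude $r$.
The known linear-exponential law approximates its first corner, with
an error in the normalized current equal to $(2/\pi)\arcsin r$. For
the regular minima of the $D_5$ and quadrupole oscillation
potentials we prove that $r$ is small but not zero, and that the
escaping fraction is of order $(E-E_S)|\ln(E-E_S)|$.
\end{abstract}
\maketitle

An ensemble of trajectories leaking out of an open region is the
basic classical model for the lifetimes of molecules, nuclei and
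trapped atoms. If the motion is strongly chaotic, the number $N(t)$
of remaining particles falls exponentially, at a rate close to the
flux through the opening divided by the phase volume. Bauer and
Bertsch \cite{bauer} verified this for billiards, and Zhao and Du
\cite{zhao} for the H\'enon-Heiles potential near threshold. When
stability islands are present, simulations and Markov models point
to power tails at very long times \cite{tails}.

Bolotin, Cherkaskiy and Ivashkevych \cite{bci} posed the problem for
the mixed state, in which one minimum of a multi-well potential is
mostly regular and its neighbor is mostly chaotic. Their examples
were the $D_5$ potential with $a=1.1$ and the quadrupole oscillation
(QO) potential with $W=18$:
\begin{align}
U_{D_5}&=y^2(x+2.2)+(x^2/2-1)^2,\label{d5}\\
U_{QO}&=\frac{x^2+y^2}{36}+xy^2-\frac{x^3}{3}+(x^2+y^2)^2.\label{qo}
\end{align}
The regular minima lie at $x>0$ and $x>1/12$, with $E_S=1$ and
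$E_S=12^{-4}$ respectively. Simulations at $E/E_S=1.1$, $1.5$ and
$2$ showed three stages. The decay is linear up to the time $\tau$
needed to cross the well along its axis and return. It then becomes
exponential, which was attributed to chaotic trajectories. Finally
$N/N_0$ saturates at a level $\rho^{(ne)}$. Since the stages are
joined smoothly, this law says that
\begin{equation}\label{old}
-dN/dt\propto\min\{1,e^{-\alpha^{(e)}(t-\tau)}\}.
\end{equation}
Both $\rho^{(ne)}$ and $\alpha^{(e)}$ required numerical input from
Poincar\'e sections.

Two other lines of work bear on the question. Thiele \cite{thiele}
expressed any decay law through the distribution of gap times
between entry and exit; see also Refs.~\cite{dumont,ezra}. This
distribution is known for separable wells \cite{mauguiere}. For
coupled ones it is usually computed from trajectories
\cite{ezra,lyu} or from overlaps of reactive islands \cite{ozorio}.
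On the other hand, Lerman \cite{lerman} and Mielke, Holmes and
O'Reilly \cite{mho} constructed the return map near a homoclinic
loop of a saddle-center and used it to establish chaos; see also
Ref.~\cite{koltsova}. Grotta Ragazzo related this map to a
scattering problem \cite{gr94} and proved that it has invariant
curves when the reflection is sufficiently weak \cite{gr97}. The
map (\ref{map}) below, and the idea of confining trajectories by its
invariant curves, belong to these authors.

Our aim is to obtain the decay law itself in the limit
$\eps=E-E_S\to+0$, with no statistical assumption and no numerical
input. We find the exact error of the law (\ref{old}) and the
structure which replaces it, and we prove saturation, with explicit
bounds, for the potentials (\ref{d5}) and (\ref{qo}). All decimal
numbers in the proofs are bounds on elementary expressions.

Let the mass be $1$, let $U$ be analytic and even in $y$, and move
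the saddle to the origin:
\[
U=E_S-\lambda^2x^2/2+\omega^2y^2/2+\dots,\qquad\gamma=\omega/\lambda .
\]
We assume that the well $\{x\ge0,\ U\le E\}$ is bounded for some
$E>E_S$, that $U(0,y)>E_S$ for $y\ne0$, and that $U(x,0)<E_S$
between the saddle and a simple turning point. The particles are
initially uniform on the energy surface over the well, and are
removed when they first reach $x=0$.

The phase volume is $V=2\pi A(E)$, where $A$ is the area of the
well. The flux through the opening is
$\Phi=\int dy\,dp_y\simeq2\pi\eps/\omega$. Let $G(t)$ be the
fraction of the incoming flux whose gap time $T$ exceeds $t$. The
particles which escape before time $t$ fill trajectory segments of
duration $\min(T,t)$ ending at the opening, and the volume element
is $dy\,dp_y\,dt$. This gives the exact relation \cite{thiele,ezra}
\begin{equation}\label{gap}
\frac{N(t)}{N_0}=1-\alpha\int_0^tG(t')\,dt',\qquad\alpha=\frac{\Phi}{V}.
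\end{equation}
Thus $G$ is the normalized escape current. The initial slope of
$N/N_0$ is $-\alpha$ at every energy; the extra factor
$1/(1-\rho^{(ne)})$ of Ref.~\cite{bci} corresponds to normalization
by the escaping particles alone.

At $E=E_S$ the axis carries a loop $x_0(t)$ which leaves the saddle
and returns to it. With $s=\lambda t$, transverse deviations from
the loop obey
\begin{equation}\label{nve}
f''+Q(s)f=0,\qquad Q=U_{yy}(x_0,0)/\lambda^2 .
\end{equation}
Let $f\simeq e^{i\gamma s}$ at $+\infty$ and
$f\simeq a_1e^{i\gamma s}+a_2e^{-i\gamma s}$ at $-\infty$, so that
$|a_1|^2-|a_2|^2=1$. The reflection amplitude is $r=|a_2/a_1|$.

Now take $z_0$ uniformly distributed in the complex unit disc, put
$I_0=|z_0|^2$, and iterate
\begin{equation}\label{map}
\begin{gathered}
I_n=|Mz_{n-1}|^2,\qquad Mz=\frac{z+r\bar z}{\sqrt{1-r^2}},\\
z_n=e^{i\phi+i\gamma\ln(I_n-1)}Mz_{n-1},
\end{gathered}
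\end{equation}
stopping at the first $n=\nu\ge1$ for which $I_n<1$. Here
$\phi=\gamma\ln\eps+\phi_0$, with a constant $\phi_0$ fixed by the
potential. Put $\sigma_n={\rm Prob}(\nu>n)$ and
\[
S=-\tfrac12\ln[(1-I_0)(1-I_\nu)]-\sum_{n=1}^{\nu-1}\ln(I_n-1).
\]
If the iteration never stops, we set $\nu=\infty$, $S=0$. We shall
prove that as $\eps\to0$ the decay has the following properties.
\begin{itemize}
\item[(A)] For every fixed $n_0$, uniformly in $0\le t\le n_0\tau$,
\begin{equation}\label{law}
G(t)={\rm Prob}(\nu\tau+S/\lambda>t)+o(1).
\end{equation}
In particular, for $n\tau\le t\le(n+1)\tau$,
\begin{equation}\label{poly}
\frac{N_0-N(t)}{\alpha\tau N_0}=
\sum_{j<n}\sigma_j+\sigma_n\Big(\frac t\tau-n\Big)+o(1).
\end{equation}
\item[(B)] The slopes of this polygon begin with
\begin{equation}\label{arcsin}
\sigma_0=1,\qquad\sigma_1=\frac2\pi\arcsin r .
\end{equation}
The later ones are periodic in $\ln\eps$ with period $\pi/\gamma$.
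If $r\ne0$, then $\sigma_n>\sigma_{n+1}>0$ for all $n$, so there are
infinitely many sides.
\item[(C)] With $G_0(t)=\min\{1,e^{-\lambda(t-\tau)}\}$,
\begin{equation}\label{defect}
\lim_{\eps\to0}\ \sup_{t\ge0}|G(t)-G_0(t)|=\frac2\pi\arcsin r .
\end{equation}
If $r\ne0$, no energy-dependent choice of the two constants in
(\ref{old}) makes the error tend to zero.
\item[(D)] For the regular minima of (\ref{d5}) and (\ref{qo}),
\begin{equation}\label{rb}
0<r_{D_5}<10^{-3},\qquad0<r_{QO}<2\cdot10^{-6}.
\end{equation}
In both cases (\ref{law}) is uniform in all $t\ge0$, and
\begin{equation}\label{plateau}
1-o(1)\le\frac{1-\rho^{(ne)}}{\alpha\tau}\le C+o(1),
\end{equation}
where $C_{D_5}=6.2$ and $C_{QO}=1.005$.
\end{itemize}

We begin with (A). By the theorem of Moser and R\"ussmann
\cite{moser}, near the saddle there are analytic canonical
coordinates $\xi,\eta,Z$ in which $H$ depends only on $J=\xi\eta$
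and on the action $|Z|^2$:
\[
H-E_S=-\lambda J+\omega|Z|^2+O(J^2+|Z|^4).
\]
To first order $x=(\xi+\eta)/\sqrt{2\lambda}$,
$p_x=\sqrt{\lambda/2}\,(\xi-\eta)$ and
$Z=(\omega y+ip_y)/\sqrt{2\omega}$. Let
$I_*=\eps/\omega+O(\eps^2)$ be the action at which $J=0$ on the
energy surface, and write $Z=\sqrt{I_*}\,z$. For bounded $z$,
\begin{equation}\label{J}
J=\frac\eps\lambda(|z|^2-1)(1+O(\eps)).
\end{equation}
The flow is $\dot\xi=\tilde\lambda\xi$,
$\dot\eta=-\tilde\lambda\eta$, $\dot z=-i\tilde\omega z$, where
$\tilde\lambda=\lambda+O(\eps)$ and $\tilde\omega=\omega+O(\eps)$
are constant on trajectories. Fix a small box
$|\xi|,|\eta|\le\delta$. The loop leaves it through the section
$\Pi_+$, where $\xi=\delta$, and returns through $\Pi_-$, where
$\eta=\delta$. On both sections $z$ is a coordinate, and the flux is
proportional to area.

The passage from $\Pi_+$ to $\Pi_-$ is analytic in $Z$ and $\eps$.
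It therefore takes a time $T_\delta+O(\sqrt\eps)$ and is linear in
$z$ up to $O(\sqrt\eps)$. Inside the box a transverse variation of
$Z$ along the loop rotates exactly as $e^{-i\omega t}$, and it
approaches its first-order expression as $t\to\pm\infty$. Up to
rotations, the linear map is thus the one which connects the
amplitudes of a real solution of (\ref{nve}) at $s=\mp\infty$. Its
singular values are $|a_1|\pm|a_2|=(1\pm r)/\sqrt{1-r^2}$. After
constant rotations of the coordinates on $\Pi_\pm$ it equals $M$.

Inside the box,
$\sqrt{2\lambda}\,x=\xi+\eta+O(\xi^2+\eta^2+\eps)$. If $|z|$ stays
away from $1$, then $|J|$ is of order $\eps$. Hence $x$ has the sign
of $\xi+\eta$, except within a time $O(\sqrt\eps)$ of the moment
when $\xi=-\eta$. A particle arriving at $\Pi_-$ with $|z|>1$
consequently remains in the well and reaches $\Pi_+$ after the time
\begin{equation}\label{loc}
\frac1{\tilde\lambda}\ln\frac{\delta^2}{|J|}=
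\frac1\lambda\ln\frac{\lambda\delta^2}{\eps\,\big||z|^2-1\big|}
+O(\eps\ln\eps).
\end{equation}
Multiplying by $-\tilde\omega$ gives the rotation in (\ref{map}). A
particle with $|z|<1$ escapes after half of the time (\ref{loc}), up
to $o(1)$.

In the variable $z$ the opening tends to the unit disc with uniform
flux. An entering particle reaches $\Pi_+$ in half of the time
(\ref{loc}), rotated by an angle which, up to $o(1)$, depends only
on $|z|$ and $\eps$. Such a rotation preserves the uniform
distribution, and we call the rotated point $z_0$. For the axial
trajectory $z_0\to0$, so
$\tau=T_\delta+\lambda^{-1}\ln(\lambda\delta^2/\eps)+o(1)$. Adding
the times for a general trajectory, we get
\begin{equation}\label{T}
T=\nu\tau+S/\lambda+o(1).
\end{equation}

It suffices to prove (\ref{law}) along sequences $\eps\to0$ on which
$\phi$ converges modulo $2\pi$. The limiting map preserves area, so
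the points with some $I_n=1$ form a null set. Outside it, (\ref{T})
is uniform on compact subsets of the open sets $\{\nu=n\}$, and
eventually $T>n_0\tau$ on compact subsets of $\{\nu>n_0\}$. On each
component of $\{\nu=n\}$ the function $S$ is analytic and tends to
$+\infty$ at the boundary. Its distribution therefore has no atoms,
and the error in (\ref{T}) changes ${\rm Prob}(T>t)$ by $o(1)$
uniformly in $t$. This proves (\ref{law}). Since $\tau\to\infty$, we
have $G=\sigma_n+o(1)$ for fixed $t/\tau\in(n,n+1)$, and (\ref{gap})
gives (\ref{poly}).

For (B) and (C) we compute the first corner of the polygon. Put
$\zeta=M^{1/2}z_0$, $\theta=2\arg\zeta$ and
$j=|\zeta|^2/\sqrt{1-r^2}$. Then $I_0=j(1-r\cos\theta)$,
$I_1=j(1+r\cos\theta)$, and the normalized area is
$\sqrt{1-r^2}\,dj\,d\theta/2\pi$. Escape at the first return before
time $t$ means $I_0,I_1<1$ and $(1-I_0)(1-I_1)\ge G_0^2$. Solving
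this quadratic inequality for $j$, we find $G=G_1+o(1)$ for
$t\le3\tau/2$, where
\begin{equation}\label{corner}
1-G_1=\int\limits_0^{2\pi}\frac{d\theta}{2\pi}\,
\frac{\sqrt{1-r^2}\,(1-G_0^2)}
{1+\sqrt{G_0^2+(1-G_0^2)r^2\cos^2\theta}} .
\end{equation}
At $G_0=0$ the integral is $(2/\pi)\arccos r$, which proves
(\ref{arcsin}). The denominator lies between $1+G_0$ and
$(1+G_0)(1+r|\cos\theta|)$, whence
\[
0\le G_1-G_0\le\sigma_1(1-G_0).
\]
At $t=3\tau/2$ we have $G\to\sigma_1$ and $G_0\to0$, and both
functions are nonincreasing. This proves (\ref{defect}). If
$\sigma_1>0$, a function of the form (\ref{old}) which tends to
$\sigma_1$ at both $5\tau/4$ and $7\tau/4$ has a rate $o(1/\tau)$.
It then tends to $\sigma_1$ at $\tau/2$ as well, where $G\to1$. This
completes (C).

The shift $\phi\to\phi+\pi$ changes only the signs of the $z_n$,
which gives the periodicity in (B). For the strict inequalities we
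use Conley's spiral argument \cite{conley}. If $r\ne0$, the image of
the disc under $M$ contains an arc which lies outside the unit
circle and ends on it. The rotation in (\ref{map}) turns this arc
into a spiral winding infinitely often onto the circle. The image of
the spiral under $M$ has points on both sides of the circle, and so
contains another such arc. By induction every open set $\{\nu=n\}$
is nonempty, and (B) follows.

We turn to (D), starting with the reflection amplitudes. For $D_5$
we have $\lambda=\sqrt2$ and $x_0=2\sech s$. For QO we have
$\lambda=1/6$ and $12x_0=1+\sqrt2\sech s$ in the coordinates of
(\ref{qo}). Each saddle has a second loop, in the chaotic minimum,
obtained by reversing the sign of $\sech s$. For the two loops,
\[
Q_\pm=\gamma^2\pm b\sech s+c\sech^2s ,
\]
where the upper sign refers to the regular minimum and
$(\gamma^2,b,c)$ is $(2.2,2,0)$ for $D_5$ and $(9,8\sqrt2,2)$ for
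QO. Let $P=|f|^2$ and $\beta=|a_2|\ge r$. Evaluating the Wronskian
of $f(s)$ and $\bar f(-s)$ at $0$ and at $-\infty$ gives
$\beta=|P'(0)|/2\gamma$.

The small number $\beta_+$ can be expressed exactly through
$\beta_-$. Write $c=l(l-1)$, so that $l=1$ or $2$. Let
$F_\pm\simeq\chi^l$, $\chi\to0$, be the solutions of
\[
F''=R_\pm F,\qquad
R_\pm=\gamma^2\pm\frac b{\sin\chi}+\frac c{\sin^2\chi},
\]
and put $D_\pm=F_\pm(\pi/2)F_\pm'(\pi/2)$. We claim that
\begin{equation}\label{dual}
\beta_+|D_+|=\beta_-|D_-| .
\end{equation}
Indeed, $P$ is the only solution of $P'''+4QP'+2Q'P=0$ which tends
to $1$ at $+\infty$, because the general solution is a combination
of $P$, $f^2$ and $\bar f^2$. Substitution gives
$P_\pm=\sum q_n(\mp\sech s)^n$ for $s>0$, where $q_0=1$ and
\begin{multline}\label{rec}
n(n^2+4\gamma^2)q_n=2b(2n-1)q_{n-1}\\
+(n-1)[n(n-2)-4c]q_{n-2};
\end{multline}
convergence follows from the bound on $q_n$ below. Both functions
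continue analytically to ${\rm Re}\,s>0$, where
$P_+(s+i\pi)=P_-(s)$.

Let $y_e$, $y_o$ be the even and odd solutions of (\ref{nve}) with
$y_e(0)=y_o'(0)=1$. Then $P$ is a real quadratic form in them, with
cross term $P'(0)y_ey_o$. On the segment $s=i(\pi/2-\chi)$,
Eq.~(\ref{nve}) becomes the equation for $F$, and $y_e$ and $y_o/i$
are real. Their Wronskians with $F$ show that, as $\chi\to0$, they
behave as $\chi^{1-l}/(2l-1)$ times $F'(\pi/2)$ and $F(\pi/2)$
respectively. Therefore
\[
\chi^{2l-2}\,{\rm Im}\,P_\pm\big(i\tfrac\pi2-i\chi\big)
\to\frac{P_\pm'(0)D_\pm}{(2l-1)^2}.
\]
The point $i\pi/2$ is a regular singularity of (\ref{nve}) with
exponents $l$ and $1-l$. Hence $(s-i\pi/2)^{2l-2}P_+(s)$ has the
same limit from all directions in ${\rm Re}\,s\ge0$. Approach it
from below and from above, and note that
$P_+(i\pi/2+i\chi)=P_-(-i\pi/2+i\chi)$ is the complex conjugate of
$P_-(i\pi/2-i\chi)$. We obtain $P_+'(0)D_+=-P_-'(0)D_-$, which
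proves (\ref{dual}).

To bound $\beta_-$, compare $q_n$ with the coefficients of
$\sum g_nY^n=2/(1+\sqrt{1-Y})$, for which
$g_{n-1}/g_n=(2n+2)/(2n-1)$. From (\ref{rec}), the ratios $q_2/g_2$
and $q_3/g_3$ lie in $(1.5,1.54)$ for $D_5$ and in $(3.3,3.92)$ for
QO. For $n\ge4$ the coefficients of (\ref{rec}) are nonnegative, so
all $q_n>0$. With $g$ in place of $q$, its right side divided by
$g_n$ is
\[
4b(n+1)+n(n^2-1)\Big[1-\frac{3+16c}{(2n-1)(2n-3)}\Big].
\]
This exceeds $n(n^2+4\gamma^2)$ by at most
\[
4b(n+1)-(4\gamma^2+1)n-(3+16c)(n+2)/4 ,
\]
which is negative for $D_5$ and below $28$ for QO. By induction
$q_n\le Kg_n$ for $n\ge2$, with $K=1.54$ for $D_5$ and
$K=3.92\exp(28\sum_{n\ge4}n^{-3})<12.4$ for QO. Differentiating the
series and letting $s\to+0$, we get $|P_-'(0)|\le\sqrt2K$.

The recurrence also gives $q_n\ge(1-o(1))q_{n-2}$, so
$\sum q_nY^n$ has radius of convergence $1$. By Pringsheim's theorem
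it is singular at $Y=1$. If $P_-'(0)$ vanished, $P_-$ would be even
in $s$, and hence analytic in $Y=\sech s$ at $Y=1$. Consequently
\begin{equation}\label{bm}
0<\beta_-<0.74\ \ (D_5),\qquad0<\beta_-<3\ \ ({\rm QO}).
\end{equation}

The numbers $D_\pm$ are bounded by Sturm comparison. For a positive
function $\psi\simeq\chi^l$ we have
$(F'\psi-F\psi')'=(R-\psi''/\psi)F\psi$. Thus $\psi''/\psi<R$
implies $F>\psi$ and $F'/F>\psi'/\psi$. The opposite inequality
implies the opposite bounds as long as $F>0$. Write $X=\sin\chi$,
and recall that $1/X\ge1/\chi+\chi/6$ on $(0,\pi/2]$.

For $D_5$ we take $\psi_1=\chi e^{\chi+\chi^2/8}$, $\psi_2=Xe^{-X}$
and $\psi_3=\chi e^{-\chi+0.3\chi^2}$. Then
\begin{align*}
\psi_1''/\psi_1&=2/\chi+7/4+\chi/2+\chi^2/16<R_+,\\
\psi_2''/\psi_2&=-2/X+3X-X^2<R_-,\\
\psi_3''/\psi_3&=-2/\chi+2.8-1.2\chi+0.36\chi^2>R_- .
\end{align*}
The values of $\psi\psi'$ at $\pi/2$ give $D_+>214$ and
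$0<D_-<0.272$.

For QO, comparison with $\chi^2e^{2\sqrt2\chi}$ gives
$D_+>1.8\cdot10^5$. Next take $\psi_4=X^2e^{-2\sqrt2X+X^2/2}$ and
$\psi_5=\psi_4\cos\chi$, for which
\begin{align*}
\psi_4''/\psi_4-R_-&=X(6\sqrt2-13X+4\sqrt2X^2-X^3),\\
R_--\psi_5''/\psi_5&=(X-\sqrt2)^4+3X^2-2\sqrt2X+1 .
\end{align*}
Both are positive: the cubic decreases to $10\sqrt2-14>0$ at $X=1$,
and the quadratic has no real root. Hence $0<F_-<\psi_4<0.098$ on
$(0,\pi/2]$, and $F_-'(\pi/2)<0$. Since $R_-\ge-7$, we also have
$F_-'(\pi/2)>-7\cdot0.098\,\pi/2$. So $-0.11<D_-<0$. Together with
(\ref{dual}) and (\ref{bm}), these bounds prove (\ref{rb}). They
also show how different the two minima are: $\beta_-/\beta_+$
exceeds $780$ for $D_5$ and $10^6$ for QO.

To prove saturation we need an invariant curve of (\ref{map}) at
these particular values of $r$, and therefore a KAM estimate with
explicit constants. Put $\Gamma=2\gamma$ and
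$\Omega=\pi(\sqrt5-1)$. Let $w>0$ satisfy
$2\phi+\Gamma\ln w=\Omega$ modulo $2\pi$. We claim that if
\begin{equation}\label{kam}
\Gamma\ge2.9,\quad r\le10^{-3},\quad r\Gamma(1+1/w)\le0.008,
\end{equation}
then (\ref{map}) has an analytic invariant curve which surrounds the
unit disc and lies in $1<|z|^2<1+1.032w$. We use the Lagrangian
Newton scheme of Refs.~\cite{levi}.

In terms of $\theta_n=2\arg z_n$ the map is
\begin{gather*}
I_{n+1}=I_n/(1+\mu'(\theta_n)),\\
\theta_{n+1}=\theta_n+\mu(\theta_n)+2\phi+\Gamma\ln(I_{n+1}-1),
\end{gather*}
where $\mu(\theta)=2\sum_{k\ge1}(-r)^k\sin(k\theta)/k$. Write
$u^\pm(\vartheta)=u(\vartheta\pm\Omega)$, $\nabla u=u^+-u$ and
$\nabla_-u=u-u^-$. We seek the curve in the form
$\theta=h=\vartheta+u(\vartheta)$, $I^+=1+we^v$, where
$v=(\nabla u-\mu(h))/\Gamma$. The map acts on it as
$\vartheta\to\vartheta+\Omega$ if
\begin{gather*}
{\cal E}(u)\equiv-\nabla_-\nabla u+{\cal N}(u)=0,\\
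{\cal N}=\nabla_-[\mu(h)-\Gamma(e^v-1-v)]-\Gamma\mu'(h)(e^v+1/w).
\end{gather*}
Here ${\cal E}=L_2(h^-,h)+L_1(h,h^+)$, where subscripts denote
partial derivatives of
\[
L(\theta,\tilde\theta)=
\Gamma^2e^{(\tilde\theta-\theta-\Omega-\mu(\theta))/\Gamma}
-\Gamma\mu(\theta)/w .
\]
It follows that $h'{\cal E}$ has the same mean as
$dL(h,h^+)/d\vartheta$, namely zero. Direct differentiation also
gives, for any periodic $W$,
\begin{equation}\label{lm}
h'\,D{\cal E}[h'W]=h'W{\cal E}'-\nabla_-(B\nabla W),
\end{equation}
with $B=(1+\mu'(h))e^vh'h'^+$.

We work with the submultiplicative Fourier norms
$\|u\|_d=\sum|\hat u_k|e^{d|k|}$, $d\le5/4$. Let $\Delta$ be the
distance from $k\Omega/2\pi$ to the nearest integer $p$, $k\ge1$.
Then $1\le|p^2+pk-k^2|\le\Delta(\sqrt5k+\Delta)$, so
$\Delta>0.38/k$ and $|e^{ik\Omega}-1|>1.85/k$. If $d$ is reduced by
$d'$, inverting $\nabla$ or $\nabla_-$ on functions of zero mean
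thus costs a factor $1/(5d')$, and differentiation costs $1/(ed')$.
Moreover,
\begin{equation}\label{mu}
\|\mu(h)\|,\ \|\mu'(h)\|\le\frac{2m}{1-m},\qquad m=re^{d+\|u\|}.
\end{equation}
On the complex ball $\|u\|\le1/2$ this bound is below $11.6r$, and
$\Gamma\|v\|<1.012$. Conditions (\ref{kam}) then give
\[
\|{\cal N}\|<2(0.012+0.2)+0.132<0.56 .
\]
By Cauchy's inequality, for $\|u\|\le0.04$ and an increment
$\|\tilde u\|\le0.005$, the Taylor remainder of ${\cal E}$ after the
linear term is at most $2.7\|\tilde u\|^2$.

Let $\mu_1=-2r\sin\vartheta$, and start from the first harmonic
$u_0$ which solves
$\nabla_-\nabla u_0=\nabla_-\mu_1-\Gamma(1+1/w)\mu_1'$. At $d=5/4$,
\[
\|u_0\|=\|u_0'\|\le2e^{5/4}\cdot0.01/1.85^2<0.021 .
\]
The norms of $\mu(h)-\mu_1$ and $\mu'(h)-\mu_1'$ are at most
$2m/(1-m)-2re^{5/4}<0.18r$. Also $\|\mu'(h)\|<0.0072$ and
$\Gamma\|v\|<0.05$. Therefore
\begin{multline*}
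\|{\cal E}(u_0)\|<0.18\cdot0.01\\
+1.02\,(0.05^2/2.9+0.0072\cdot0.05)<0.0035 .
\end{multline*}

Put $d_n=0.05+1.2\cdot2^{-n}$ and $\kappa_n=0.0035\cdot16^{-n}$.
Suppose that at width $d_n$ we have $\|u_n\|,\|u_n'\|\le0.04$ and
$\|{\cal E}(u_n)\|\le\kappa_n$. Then $\|v\|<0.031$ and
$\|\ln B\|<0.12$, so $\|1/B-1\|<0.1275$. Solve
\[
\nabla_-\Psi=h'{\cal E},\qquad\nabla W=(\Psi+\Psi_0)/B
\]
for $\Psi$ and $W$ of zero mean. The constant $\Psi_0$ is chosen to
make the last right side have zero mean, and its norm is then at
most $1.293\|\Psi\|$. Set $u_{n+1}=u_n+h'W$. Spending the width
$2^{-n}/5$ on each of the two inversions and on one derivative, we
find
\begin{gather*}
\|W\|\le1.35\cdot4^n\kappa_n,\qquad\|h'W\|\le1.4\cdot4^n\kappa_n,\\
\|(h'W)'\|_{d_{n+1}}\le2.6\cdot8^n\kappa_n .
\end{gather*}
Since $0.021+2.6\sum8^n\kappa_n<0.04$, the bounds on $u$ and $u'$
are preserved. By (\ref{lm}) the new error is $W{\cal E}'$ plus the
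Taylor remainder. As
$\|{\cal E}'\|_{d_{n+1}}\le0.62\cdot2^n\kappa_n$, it is at most
\[
(0.84\cdot8^n+5.3\cdot16^n)\kappa_n^2<\kappa_{n+1}.
\]
The iteration converges at width $0.05$ to a real solution with
$h'>0$, which proves the claim.

Whatever the phase $\phi$, an admissible $w$ exists in every
interval $[w_0,w_0e^{\pi/\gamma}]$. By (\ref{rb}), conditions
(\ref{kam}) hold with $w_0=0.6$ for $D_5$ and $w_0=0.0016$ for QO.
The curve then lies in $1<|z|^2<C$, with $C$ as in (\ref{plateau}).

An analytic invariant curve with nonzero mean twist, on which the
motion is analytically conjugate to a Diophantine rotation, survives
small analytic exact area-preserving perturbations \cite{llave}. Our
curve has positive mean twist, since it is a graph and
$\partial\theta_{n+1}/\partial I_n>0$. The true return map to
$\Pi_+$ is exact, being an area-preserving map of a disc followed by
a rotation of circles. Along any sequence $\eps\to0$ with convergent
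phase, it tends to (\ref{map}) in a complex neighborhood of the
curve. It therefore has a nearby invariant curve ${\cal C}$ for
small $\eps$.

The curve ${\cal C}$ confines all trajectories which come from the
opening. They start with $|z|\le1+o(1)$, and so can first meet
$\Pi_+$ only inside ${\cal C}$. The passage along the loop takes the
interior of ${\cal C}$ onto the interior of a curve ${\cal C}'$
surrounding the unit disc. The passage near the saddle preserves
$|z|$. It takes the ring between the unit circle and ${\cal C}'$
back inside ${\cal C}$, while points with $|z|\le1$ do not return to
$\Pi_+$.

By (\ref{gap}), $(1-\rho^{(ne)})V$ is the volume swept by these
trajectories. Outside the box it is $O(\eps)$. Inside the box they
stay over the disc $|z|^2<C$, whose flux measure is
$(C+o(1))\Phi$. To each $z$ there correspond two arcs $\xi\eta=J$,
each of duration $(1+o(1))\tau+O(|\ln||z|^2-1||)$. Outside an
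arbitrarily thin ring around $|z|=1$, the inequality $x>0$ holds
during half of their total time, up to $o(1)$. The logarithm is
integrable, so the volume is at most $(C+o(1))\Phi\tau$. This is the
upper bound in (\ref{plateau}), and the lower bound follows from
(\ref{poly}). Finally, monotonicity of $G$ now gives
$G(n_0\tau)\le C/n_0+o(1)$. Both sides of (\ref{law}) are
nonincreasing and $n_0$ is arbitrary, so (\ref{law}) is uniform in
all $t\ge0$. This completes (D).

To summarize, we have obtained the threshold decay law for a general
symmetric well and applied it to the two standard examples of the
mixed state. The main conclusions are these:
\begin{enumerate}
\item Unless the axial loop is reflectionless, the linear segment is
the first of infinitely many. The second has relative slope
$(2/\pi)\arcsin r$. The $D_5$ and QO loops do reflect.
\item The exponential stage is the rounded corner (\ref{corner})
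between the first two segments. Near threshold it is formed by
particles which cross the well once and linger at the saddle, and it
needs no chaos. For small $r$ its rate is the saddle exponent
$\lambda$, whereas the statistical rate $\alpha$ tends to zero. With
this rate, the law (\ref{old}) gives the limiting current at all
times to within $7\cdot10^{-4}$ of its initial value for $D_5$, and
$2\cdot10^{-6}$ for QO.
\item In both regular minima the decay saturates, and the escaping
fraction is of order
$\alpha\tau\simeq\eps\ln(1/\eps)/(\omega\lambda A)$. For QO this
expression is asymptotically correct to half a percent.
\end{enumerate}

These statements concern the limit $E\to E_S$. We have not estimated
the corrections at the energies simulated in Ref.~\cite{bci}, nor
determined the form of the tail as $t\to\infty$ at fixed energy. The
constants $C$ are upper bounds and are not claimed to be sharp.

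The results bear on the proposal of Ref.~\cite{bci} to extract a
prescribed number of particles from a trap by tuning their energy.
Formula (\ref{plateau}) estimates this number from the shape of the
potential alone. Conversely, the ratio of the first two slopes of a
decay curve determines $r$, and with it the transfer of energy
between longitudinal and transverse motion in one passage through
the well.

\end{document}
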